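\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bigO}{\mathcal O}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bxi}{\boldsymbol\xi}

\begin{document}

\title{Doubly periodic lozenge tilings of a hexagon\\ and polynomials with interlacing zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Charlier's theorem on the limiting lozenge densities in the liquid region of a $2\times2$ periodic tiling model of the regular hexagon. A M\"obius transformation exhibits a threefold symmetry of the model, and the inverse Kasteleyn matrix is then a double integral built from two real polynomials. Their zeros interlace. Together with the maximum principle, this gives bounds which are valid for every size of the hexagon and which suffice for a saddle point analysis. The proof uses no Riemann--Hilbert problem, equilibrium measure or parametrix.
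\end{abstract}

\section{Introduction}

Give each lozenge in a hexagon a positive weight, and choose a tiling $\mathcal T$ with probability proportional to the product $\mathrm W(\mathcal T)$ of the weights of its lozenges. For constant weights, the local statistics of a large hexagon are well understood \cite{BKMM,Gorin,Aggarwal}. Periodic weights are harder. Duits and Kuijlaars \cite{DK} expressed the correlation kernel through matrix valued orthogonal polynomials, and the asymptotic results in \cite{CDKL,Ch,vHK} all rest on a Deift--Zhou analysis of an associated Riemann--Hilbert (RH) problem.

This paper concerns the $2\times2$ periodic model of Charlier \cite{Ch}, whose liquid region is a flower with six petals. The main theorem of \cite{Ch} gives the limiting probabilities of the three lozenges at every point of this region. Its proof reduces a $4\times4$ RH problem to a $2\times2$ one, solves an equilibrium problem in the complex plane, carries out the steepest descent with Airy parametrices, and ends with a saddle point analysis. We prove the same theorem (Theorem \ref{thm:main} below) in three steps.
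\begin{enumerate}
\item We encode the weights by six points of the unit circle which form a configuration with the symmetries of an equilateral triangle. To these points we attach two real polynomials $F$ and $G$. The argument principle shows that their real zeros interlace, and upper bounds in the whole plane follow. The role of the $g$-function is played by the logarithm of a Blaschke product with two factors.
\item We write down the inverse Kasteleyn matrix in terms of $F$ and $G$, and check the formula by residues.
\item We move the contours through the saddle point. A residue gives the answer, and the bounds of the first step show that the remaining double integral tends to zero.
\end{enumerate}
The first step is the main new point: it replaces the whole RH analysis. Apart from basic complex analysis, the only fact we import is that any two tilings are connected by flips. The argument relies on the threefold symmetry, and it does not produce the asymptotics of the orthogonal polynomials that \cite{Ch} obtains along the way.

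\paragraph{Related works.}
Weights given by differences of points on a circle are Kenyon's isoradial weights. The functions $E_k$ of Section \ref{sec:formula} and the single integral in Proposition \ref{prop:limit} come from \cite{Ken02}, and the link with spectral curves of genus zero is in \cite{KO}. Inverting a Kasteleyn matrix by adding a double integral to a whole-plane inverse is the method of \cite{BdT,BBG} for the Aztec diamond and its generalizations. Our formula is an analogue for the hexagon, and is a counterpart of the scalar kernel formula of \cite{Ch}, which grew out of an idea of Kuijlaars; see also \cite{GK}.

The double cover $u=t^2$ used below is the Riemann surface of \cite{Ch}; such covers describe limit shapes of hexagons more generally \cite{BB}. Symmetry was used in \cite{Kui} to find the equilibrium measure of a $3\times3$ periodic model. In the sequel \cite{vHK}, as in \cite{CDKL,Ch}, the RH analysis ultimately serves to show that certain factors stay bounded, which suggests looking for a direct bound. Our count of zeros is the classical Hermite--Biehler argument. The third step follows the scheme of \cite{OR}. The reduction by symmetry and the monotonicity \eqref{eq:mono} are adapted from \cite{CDKL,Ch}, and are proved here.

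\section{Model and background}\label{sec:model}

\subsection{Definition of the model}
Fix $\alpha\in(0,1)$ and let $\mathcal H_n=\{(x,y):0\le x,y\le 2n,\ |x-y|\le n\}$. The three lozenges at $(x,y)\in\mathbb Z^2$ are as follows.
\begin{center}
\begin{tabular}{cll}
type & vertices & weight\\ \hline
1 & $(x,y),(x+1,y+1),(x+1,y+2),(x,y+1)$ & $\alpha$ if $x+y$ is odd, else $1$\\
2 & $(x,y),(x+1,y),(x+1,y+1),(x,y+1)$ & $\alpha^2$ if $x$ is odd and $y$ even, else $1$\\
3 & $(x-1,y),(x,y),(x+1,y+1),(x,y+1)$ & $1$
\end{tabular}
\end{center}
We write $\mathcal P_j(x,y)$ for the probability that the random tiling of $\mathcal H_n$ contains the lozenge of type $j$ at $(x,y)$.

\subsection{Kasteleyn matrices}\label{sec:kast}
From now on the index $j$ is read modulo $3$. In the coordinates
\[
(m_0,m_1,m_2)=(x,\ 2n-y,\ n+y-x),\qquad m_0+m_1+m_2=3n,
\]
the hexagon is $\{0\le m_0,m_1,m_2\le 2n\}$. Label each unit triangle by the integer parts of the coordinates of its interior points. The labels are the elements of $\{0,\dots,2n-1\}^3$ with sum $3n-2$ (white triangles $w$) or $3n-1$ (black triangles $b$). With $e_0,e_1,e_2$ the standard basis, a lozenge of type $j$ is a pair $\{w,w+e_j\}$.

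A \emph{flip} replaces the lozenges of types $1,2,3$ at $(x+1,y)$, $(x,y)$, $(x+1,y+1)$ by those at $(x,y)$, $(x+1,y+1)$, $(x+1,y)$, respectively. It multiplies $\mathrm W$ by
\begin{equation}\label{eq:flip}
\alpha^3\quad\text{if $x$ is even and $y$ is odd},\qquad \alpha^{-1}\quad\text{otherwise}.
\end{equation}
Any two tilings of $\mathcal H_n$ are connected by flips and their inverses \cite{Thurston}.

Let $K(w,b)$ be a complex matrix whose nonzero entries are exactly those indexed by lozenges, and suppose that a flip multiplies $\prod_{\{w,b\}\in\mathcal T}K(w,b)$ by \eqref{eq:flip}. A flip changes the bijection $w\mapsto b$ by a $3$-cycle, which is even. Hence the nonzero terms in the expansion of $\det K$ are a fixed multiple of the weights $\mathrm W(\mathcal T)$. So $K$ is invertible, and Cramer's rule gives the standard formula \cite{Ken97}
\begin{equation}\label{eq:prob}
\mathbb P(\{w,b\}\in\mathcal T)=K(w,b)K^{-1}(b,w).
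\end{equation}

\section{Statement of results}

\subsection{The saddle point and the liquid region}
We use the definitions of \cite{Ch}. Put $c=\sqrt{\alpha/(1-\alpha+\alpha^2)}$, so that $0<\alpha c<\alpha c^{-1}<c<c^{-1}$, and
\[
r_1=-\sqrt\alpha,\qquad r_2=\sqrt\alpha\,\frac{\alpha c+\sqrt\alpha}{c+\sqrt\alpha},\qquad r_3=\frac{\alpha}{r_2},\qquad r_\pm=\frac c2\big(1+\alpha\pm i\sqrt3(1-\alpha)\big),
\]
\[
\mathcal Q(\zeta)=\frac{(\zeta-r_1)^2(\zeta-r_2)^2(\zeta-r_3)^2(\zeta-r_+)(\zeta-r_-)}{4\zeta^2(\zeta-\alpha c)^2(\zeta-\alpha c^{-1})^2(\zeta-c)^2(\zeta-c^{-1})^2}.
\]
The \emph{liquid region} $\mathcal L_\alpha$ consists of the points $(\xi,\eta)$ with $|\xi|,|\eta|,|\xi-\eta|<1$ for which
\begin{equation}\label{eq:saddle}
\left[\frac{\xi-\eta}{2\zeta}-\frac\xi2\Big(\frac1{\zeta-\alpha c}+\frac1{\zeta-\alpha c^{-1}}\Big)+\frac\eta2\Big(\frac1{\zeta-c}+\frac1{\zeta-c^{-1}}\Big)\right]^2=\mathcal Q(\zeta)
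\end{equation}
has a solution with $\im\zeta>0$.

\begin{proposition}\label{prop:saddle}
For $(\xi,\eta)\in\mathcal L_\alpha$ this solution is unique; we call it $s=s(\xi,\eta)$. The set $\mathcal L_\alpha$ is open and $s$ is continuous on it.
\end{proposition}

\subsection{Limiting densities}
For $k\in\mathbb Z$ let
\[
(\sd_k,\sa_k,\sbb_k)=\begin{cases}(-\infty,\ \alpha c,\ c),&k\text{ even},\\ (0,\ \alpha c^{-1},\ c^{-1}),&k\text{ odd}.\end{cases}
\]
For real $a$ let $\phi(a)=\frac1\pi\arg(s-a)\in(0,1)$, and put $\phi(-\infty)=0$.

\begin{theorem}[{\cite[Theorem 3.10]{Ch}}]\label{thm:main}
Let $(\xi,\eta)\in\mathcal L_\alpha$, and let $x_n,y_n$ be integers with $x_n/n\to1+\xi$ and $y_n/n\to1+\eta$. As $n\to\infty$,
\begin{align*}
\mathcal P_1(x_n,y_n)&=\phi(\sa_{x_n})-\phi(\sd_{y_n-x_n})+o(1),\\
\mathcal P_2(x_n,y_n)&=\phi(\sbb_{y_n})-\phi(\sa_{x_n})+o(1),\\
\mathcal P_3(x_n,y_n)&=1-\phi(\sbb_{y_n})+\phi(\sd_{y_n-x_n})+o(1).
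\end{align*}
\end{theorem}

In \cite{Ch} the size $n$ is even and the four parities of $(x_n,y_n)$ are collected in $2\times2$ matrices, with $x_n$ even in the first column and $y_n$ odd in the first row. In that notation the three limits are
\[
\begin{pmatrix}\phi(\alpha c)-\phi(0)&\phi(\frac\alpha c)\\ \phi(\alpha c)&\phi(\frac\alpha c)-\phi(0)\end{pmatrix},\qquad
\begin{pmatrix}\phi(\frac1c)-\phi(\alpha c)&\phi(\frac1c)-\phi(\frac\alpha c)\\ \phi(c)-\phi(\alpha c)&\phi(c)-\phi(\frac\alpha c)\end{pmatrix},
\]
\[
\begin{pmatrix}1-\phi(\frac1c)+\phi(0)&1-\phi(\frac1c)\\ 1-\phi(c)&1-\phi(c)+\phi(0)\end{pmatrix}.
\]
Equivalently, the points $\sd,\sa,\sbb$ cut $\mathbb R\cup\{\infty\}$ into three arcs, and the densities are the harmonic measures of these arcs seen from $s$.

\subsection{Outline of the rest of the paper}
Section \ref{sec:sym} introduces the symmetric coordinate and proves Proposition \ref{prop:saddle}. Sections \ref{sec:poly}, \ref{sec:formula} and \ref{sec:saddle} carry out the three steps listed in the introduction.

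\section{A symmetric coordinate}\label{sec:sym}

Let $\omega=e^{2\pi i/3}$. Let $u=M(\zeta)$ be the M\"obius map from the upper half-plane to the unit disk with $M(r_+)=0$ and $M(r_1)=\omega^2$.

\begin{lemma}\label{lem:mobius}
There is $\theta\in(0,\pi/3)$ such that $M$ sends $\alpha c,\ \alpha c^{-1},\ c,\ c^{-1},\ \infty,\ 0$ to $e^{-i\theta}$, $e^{i\theta}$, $\omega e^{-i\theta}$, $\omega e^{i\theta}$, $\omega^2e^{-i\theta}$, $\omega^2e^{i\theta}$, respectively. Moreover $M(r_2)=1$ and $M(r_3)=\omega$.
\end{lemma}
\begin{proof}
The map $T(\zeta)=\alpha c(\zeta-c^{-1})/(\zeta-c)$ preserves the upper half-plane, fixes $r_+$, sends $r_1$ to $r_2$, and has the cycles $\infty\mapsto\alpha c\mapsto c\mapsto\infty$ and $0\mapsto\alpha c^{-1}\mapsto c^{-1}\mapsto0$. So $M$ turns it into $u\mapsto\omega u$. The reflection $\zeta\mapsto\alpha/\bar\zeta$ fixes $r_+$ and $r_1$, so $M$ turns it into the reflection in the line through $0$ and $\omega^2$. It exchanges $0$ with $\infty$, and $r_2$ with $r_3$. This gives all the values, and $0<\theta<\pi/3$ follows from the cyclic order of $\infty,r_1,0,\alpha c$.
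\end{proof}

We set
\[
A_j=\{\omega^je^{\pm i\theta}\},\qquad q_j(u)=\prod_{a\in A_j}(u-a),\qquad q(u)=q_0q_1q_2=u^6-2u^3\cos3\theta+1 .
\]

\subsection{The weights}
Attach a point $a_{j,k}\in A_j$ to each strip $\{k\le m_j\le k+1\}$ by
\[
a_{0,x}=M(\sa_x),\qquad a_{1,2n-1-y}=M(\sbb_y),\qquad a_{2,n+d}=M(\sd_d).
\]
For each $j$, the sequence $(a_{j,k})_k$ alternates between the two points of $A_j$. Define
\begin{equation}\label{eq:K}
K(w,w+e_j)=a_{j+1,w_{j+1}}-a_{j+2,w_{j+2}},
\end{equation}
all other entries being zero. With $d=y-x$, a flip multiplies the product of these entries by
\[
\frac{(\sd_d-\sa_x)(\sa_{x+1}-\sbb_{y+1})(\sbb_y-\sd_{d-1})}{(\sd_{d-1}-\sa_{x+1})(\sa_x-\sbb_y)(\sbb_{y+1}-\sd_d)} .
\]
We have dropped $M$ here, since each point occurs once in the numerator and once in the denominator, which makes the ratio M\"obius invariant. If $x\equiv y \bmod 2$, the ratio is $\alpha^{-1}$. Otherwise it is $\alpha\lambda$ for even $x$ and $\alpha/\lambda$ for odd $x$, where $\lambda=(c-\alpha c^{-1})/(c^{-1}-\alpha c)=\alpha^2$. This agrees with \eqref{eq:flip}, so \eqref{eq:prob} holds for $K$.

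\subsection{The phase function and the proof of Proposition \ref{prop:saddle}}\label{sec:phase}
Let $\bxi=(\xi_0,\xi_1,\xi_2)=(\xi,-\eta,\eta-\xi)$, so that $\sum\xi_j=0$ and $|\xi_j|<1$. Write $u=t^2$ and $\kappa=\cos(3\theta/2)>0$, and define
\[
B(t)=\frac{t^6-2\kappa t^3+1}{t^6+2\kappa t^3+1},\qquad \Phi(t)=\log B(t)+\sum_j\xi_j\log q_j(t^2),\qquad h=\re\Phi .
\]
Then $h(1/\bar t)=h(t)$, and $\Phi'(t)=2t\Psi(t)$ with
\begin{equation}\label{eq:Psi}
\Psi(t)=\frac{6\kappa t(t^6-1)}{q(t^2)}+\sum_j\xi_j\frac{q_j'(t^2)}{q_j(t^2)} .
\end{equation}
The quadratic differential $(d\log B)^2=36\kappa^2u(u^3-1)^2q(u)^{-2}du^2$ has the same zeros and poles as $4\mathcal Q(\zeta)d\zeta^2$, by Lemma \ref{lem:mobius}. Both behave like $\zeta^{-2}d\zeta^2$ at $\zeta=\infty$, so they are equal. The bracket in \eqref{eq:saddle}, multiplied by $-2\,d\zeta$, equals $\sum\xi_j\,d\log q_j$, because the two forms have the same simple poles and residues. Thus \eqref{eq:saddle} reads
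\begin{equation}\label{eq:saddle2}
\Big(\sum_j\xi_j\,d\log q_j\Big)^2=(d\log B)^2 ,
\end{equation}
and its solutions in the upper half-plane are the points $M^{-1}(t^2)$ with $\Psi(t)=0$ and $|t|<1$.

Consider the six arcs $I_k=\{|t|=1,\ |\arg t-k\pi/3|\le\theta/2\}$, $k=0,\dots,5$. Their endpoints are the singularities of $h$: they are the zeros of $B$ for even $k$, and its poles for odd $k$. Since $|\xi_j|<1$, we have $h\to-\infty$ at both ends of $I_k$ for even $k$, and $h\to+\infty$ for odd $k$. We call these arcs \emph{valleys} and \emph{hills}, respectively. On each of them $h$ has an interior extremum. This is a zero of $\Psi$, because the radial derivative of $h$ vanishes on the unit circle.

If $\bxi=0$, the only zero of $\Psi$ in the open disk is the simple zero $t=0$. If $\bxi\ne0$, then $\Psi(0)=-2\cos\theta\sum\xi_j\omega^{-j}\neq0$, and $q(t^2)\Psi(t)$ is a polynomial of degree at most $8$. A zero in the open disk, its mirror image in the circle, and the six zeros on the arcs then account for all the zeros.

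So for $(\xi,\eta)\in\mathcal L_\alpha$ there is exactly one zero $t_*$ in the open disk, all these zeros are simple, and $M(s)=t_*^2$. Hurwitz's theorem gives openness and continuity. This proves Proposition \ref{prop:saddle}.\qed

\section{The polynomials $F$ and $G$}\label{sec:poly}

Choose nonzero real polynomials $F$ and $G$ of degree at most $3n$, both divisible by $q_0^n$, such that $F$ contains no monomial $u^k$ with $k\equiv2\bmod3$, and $G$ none with $k\equiv1\bmod3$. They exist, since in each case we impose $n$ linear conditions on $n+1$ coefficients. Put
\[
F_j(u)=\omega^{2j}F(\omega^{-j}u),\qquad G_j(u)=\omega^{j}G(\omega^{-j}u).
\]
Then $F_j$ and $G_j$ are divisible by $q_j^n$, and
\begin{equation}\label{eq:sum}
F_0+F_1+F_2=0,\qquad G_0+G_1+G_2=0 .
\end{equation}
On the real line $F_2=\overline{F_1}$ and $G_2=\overline{G_1}$, so there $F=-2\re F_1$ and $G=-2\re G_1$.

\subsection{Interlacing}
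\begin{lemma}\label{lem:zeros}
We can normalize $F(0)=G(0)=1$. Then
\begin{equation}\label{eq:wronski}
F_jG_{j+1}-G_jF_{j+1}=i\sqrt3\,q^n,\qquad j=0,1,2,
\end{equation}
and there are numbers $0<g_1<f_1<g_2<\dots<g_n<f_n$ such that
\[
F(u)=q_0(u)^n\prod_{k=1}^n(1+u/f_k),\qquad G(u)=q_0(u)^n\prod_{k=1}^n(1+u/g_k).
\]
\end{lemma}
\begin{proof}
Let $F_1$ have $\nu_+$ zeros above the real line, $\nu_0$ on it and $\nu_-$ below it. Since $A_1$ lies above the line, $\nu_+\ge2n$. Write $F_1=\Pi H$, where $\Pi$ is the monic polynomial formed from the real zeros. Along $\mathbb R$ the argument of $H$ increases by $(\nu_+-\nu_-)\pi$. Its limits at $\pm\infty$ are multiples of $\pi/3$, so they are not in $\frac\pi2+\pi\mathbb Z$. Hence $F=-2\Pi\re H$ has at least $\nu_0+\nu_+-\nu_-$ real zeros. It also has $2n$ zeros in $A_0$, and therefore
\[
2n+\nu_0+\nu_+-\nu_-\le\deg F=\nu_++\nu_0+\nu_-\le3n .
\]
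The first inequality gives $\nu_-\ge n$, and the second then forces $(\nu_+,\nu_0,\nu_-)=(2n,0,n)$.

It follows that $F$ has exactly $n$ real zeros. At these zeros the continuous argument $\vartheta_F$ of $F_1$ crosses $n$ consecutive levels in $\frac\pi2+\pi\mathbb Z$, each once and upwards, and it meets no other such level. If $x$ is a real zero of $F$, then $\omega x$ is a zero of $F_1$ outside $A_1$. It thus lies below the real line, and so $x<0$. The same reasoning applies to $G$. This gives the normalization and the product formulas, with $0<f_1<\dots<f_n$ and $0<g_1<\dots<g_n$.

By \eqref{eq:sum}, the left side of \eqref{eq:wronski} does not depend on $j$. It is therefore divisible by $q^n$. It has degree at most $6n$ and equals $\omega-\omega^2=i\sqrt3$ at $0$, which proves \eqref{eq:wronski}. On the real line this identity says
\begin{equation}\label{eq:im}
\im\big(F_1\overline{G_1}\big)=\tfrac{\sqrt3}{2}\,q^n>0 .
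\end{equation}
Take $\vartheta_F(0)=4\pi/3$ and $\vartheta_G(0)=2\pi/3$. Then $0<\vartheta_F-\vartheta_G<\pi$ on $\mathbb R$ by \eqref{eq:im}, while $\vartheta_F(-f_k)=\vartheta_G(-g_k)=\frac{3\pi}2-k\pi$. So $\vartheta_G(-f_k)$ lies strictly between $\frac{3\pi}2-(k+1)\pi$ and $\frac{3\pi}2-k\pi$. This means that $g_k<f_k$, and that $f_k<g_{k+1}$ if $k<n$.
\end{proof}

\subsection{Upper bounds}
Let $S_k=\{|\arg(\omega^{-k}u)|\le\pi/3\}$, and on $S_k$ put $B_k(u)=B(\sqrt{\omega^{-k}u})$, with the principal square root. The variable $(\omega^{-k}u)^{3/2}$ maps $S_k$ onto the right half-plane, and in this variable $B_k$ is a Blaschke product. It has simple zeros at the two points of $A_k$, and modulus $1$ on $\partial S_k$. Since $B(\omega t)=B(t)=1/B(-t)$, its modulus is
\[
\beta(u):=\min\big(|B(t)|,|B(t)|^{-1}\big),\qquad u=t^2 .
\]

\begin{proposition}\label{prop:bounds}
After multiplying $F$ by a suitable positive constant and dividing $G$ by the same constant, we have for all $n$ and $j$
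\[
|F_j(u)|^2\le4(1+|u|^{-1})\,|q(u)|^n\beta(u)^{\pm n},\qquad |G_j(u)|^2\le4(1+|u|)\,|q(u)|^n\beta(u)^{\pm n},
\]
with the sign $+$ for $u\in S_j$ and the sign $-$ elsewhere.
\end{proposition}
\begin{proof}
We start on the ray $u=re^{i\pi/3}$, $r>0$. Let $\mu(r)=G(u)/F(u)$. Both $\arg\mu$ and $r\frac{d}{dr}\log|\mu|$ have the form $\sum_k\big(\varphi(r/g_k)-\varphi(r/f_k)\big)$, with
\[
\varphi(x)=\arg(1+xe^{i\pi/3})\qquad\text{and}\qquad\varphi(x)=\frac{x+2x^2}{2(1+x+x^2)},
\]
respectively. As $x$ runs over $(0,\infty)$, the first function increases from $0$ to $\pi/3$ and the second from $0$ to $1$. By interlacing, the sums are alternating with decreasing terms. Hence
\[
0\le\arg\mu(r)\le\frac\pi3,\qquad \min(1,r)\le\frac{|\mu(r)|}{|\mu(1)|}\le\max(1,r).
\]
Rescale so that $|\mu(1)|=1$; this does not affect \eqref{eq:wronski} or \eqref{eq:im}. Since $F_1(-r)=\omega^2F(u)$ and $G_1(-r)=\omega G(u)$, equation \eqref{eq:im} at the point $-r$ becomes
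\[
|F(u)G(u)|\sin\big(\tfrac{2\pi}3-\arg\mu(r)\big)=\tfrac{\sqrt3}2\,q(u)^n .
\]
The sine is at least $\sqrt3/2$, so $|FG|\le|q|^n$ on the ray. Dividing and multiplying by $|\mu|$ gives
\[
|F|^2\le\max(1,r^{-1})|q|^n,\qquad|G|^2\le\max(1,r)|q|^n .
\]
By conjugation the same holds at $re^{-i\pi/3}$. By \eqref{eq:sum} it holds at $-r$ with an extra factor $4$. With that factor it therefore holds for all $F_j$ and $G_j$ on all three rays bounding the sectors.

Now fix $j$ and $k$, and take the sign $+$ if $k=j$ and $-$ otherwise. The functions
\[
\frac{u\,F_j(u)^2}{(u+\omega^k)\,q(u)^nB_k(u)^{\pm n}}\qquad\text{and}\qquad\frac{G_j(u)^2}{(u+\omega^k)\,q(u)^nB_k(u)^{\pm n}}
\]
have no poles in $A_k$, so they are analytic inside $S_k$ and continuous on $S_k\cup\{\infty\}$. Since $|u+\omega^k|\ge\max(1,|u|)$ on $S_k$, they are bounded by $4$ on the boundary. The maximum principle finishes the proof.
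\end{proof}

\section{A double contour formula for $K^{-1}$}\label{sec:formula}

For $k\in\{0,\dots,2n\}^3$ let
\[
E_k(u)=\prod_{j=0}^2\ \prod_{0\le l<k_j}(u-a_{j,l}).
\]
This polynomial divides $q^n$, and it is divisible by $q_j^n$ if $k_j=2n$. Fix a white triangle $w$ and write $\one=(1,1,1)$. For $b\in\{0,\dots,2n\}^3$ with sum $3n-1$, define
\[
\rho(u)=\frac{E_b(u)}{E_{w+\one}(u)},\qquad
\mathcal N(u,v)=\frac{F_0(u)G_1(v)-G_0(u)F_1(v)}{i\sqrt3\,(u-v)}\,\frac{E_b(u)}{q(u)^nE_{w+\one}(v)} .
\]
Both functions vanish to second order at infinity in each variable. In $u$, the poles of $\mathcal N$ lie in $A_1\cup A_2\cup\{v\}$, and by \eqref{eq:wronski} the residue at $u=v$ is $\rho(v)$. In $v$, they lie in $A_0\cup A_2\cup\{u\}$. We write $\Res_{A_j}$ for the sum of the residues in $A_j$, and set
\[
R(b,w)=\Res_{A_0}\rho,\qquad D(b,w)=\Res_{v\in A_0}\ \Res_{u\in A_1}\mathcal N(u,v).
\]

\begin{proposition}\label{prop:formula}
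$K^{-1}(b,w)=\chi_{b_2>w_2}R(b,w)+D(b,w)$, where $\chi$ denotes an indicator.
\end{proposition}
\begin{proof}
Call the right side $X(b)$. It suffices to show that $X(b)=0$ if some $b_j$ equals $2n$, and that
\begin{equation}\label{eq:KX}
\sum_{j}(a_{j+1}-a_{j+2})X(w'+e_j)=\delta_{w',w}
\end{equation}
for every white triangle $w'$, where $a_j=a_{j,w'_j}$. Note that $\rho$ has no pole in $A_j$ if $b_j>w_j$. Since its residues sum to zero,
\begin{equation}\label{eq:Rzero}
R(b,w)=0\qquad\text{if $b_0>w_0$, or if both $b_1>w_1$ and $b_2>w_2$.}
\end{equation}

We have $E_{w'+e_j}=(u-a_j)E_{w'}$ and $\sum_j(a_{j+1}-a_{j+2})(u-a_j)=0$. So $R$ and $D$ each satisfy \eqref{eq:KX} with right side $0$. If $w_2'\ne w_2$, the indicator is the same at the three neighbors of $w'$, and \eqref{eq:KX} follows. If $w_2'=w_2$, the left side of \eqref{eq:KX} is $(a_0-a_1)R(w'+e_2,w)$. For $w'\neq w$ we have $w_0'>w_0$ or $w_1'>w_1$, so this vanishes by \eqref{eq:Rzero}. For $w'=w$ we have $\rho=1/((u-a_0)(u-a_1))$, and it equals $1$.

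If $b_1=2n$, then $\mathcal N$ has no pole at $u\in A_1$. So $D=0$, and $X=0$ by \eqref{eq:Rzero}. If $b_2=2n$, the only poles in $u$ lie in $A_1\cup\{v\}$. So $D=-R$, and $X=0$. If $b_0=2n$, substitute $F_0=-F_1-F_2$ and $G_0=-G_1-G_2$. The part containing $F_1(u),G_1(u)$ has no pole in $A_1$. The other part has poles only in $A_1\cup\{v\}$, with residue $\rho(v)$ at $u=v$ by \eqref{eq:wronski}. Again $D=-R$, and $R=0$ by \eqref{eq:Rzero}.
\end{proof}

\section{Saddle point analysis}\label{sec:saddle}

Let $(x_n,y_n)$ be as in Theorem \ref{thm:main}, and write its coordinates as $m_j=n(1+\xi_j^n)$. Then $\bxi^n\to\bxi$. We denote by $\Phi_n,\Psi_n,h_n,t_n$ the objects of Section \ref{sec:phase} for $\bxi^n$, so that $t_n\to t_*$, and we put $u_n=t_n^2$.

By conformal invariance of harmonic measure, the theorem is equivalent to the following statement. For $b=w+e_j$ at bounded distance from $(x_n,y_n)$, and $a_l=a_{l,w_l}$,
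\begin{equation}\label{eq:goal}
K(w,b)K^{-1}(b,w)=\operatorname{hm}(u_n;a_{j+1},a_{j+2})+o(1),
\end{equation}
where $\operatorname{hm}(u;a,a')$ is the harmonic measure, seen from $u$, of the counterclockwise arc from $a$ to $a'$. We prove \eqref{eq:goal} for arbitrary alternating sequences $a_{j,k}\in A_j$.

In this generality the statement is symmetric in the three indices. A cyclic permutation corresponds to $u\mapsto\omega^{\pm1}u$, which multiplies $K$ by a constant. The transposition of $1$ and $2$ corresponds to $u\mapsto\bar u$, which replaces $K$ by $-\overline K$. Both respect \eqref{eq:saddle2}. After splitting into subsequences, we may therefore assume
\begin{equation}\label{eq:order}
\xi^n_0\le\xi^n_2\le\xi^n_1\qquad\text{for all }n .
\end{equation}

\begin{proposition}\label{prop:limit}
Assume \eqref{eq:order}, and let $b$ and $w$ stay at bounded distance from $(x_n,y_n)$. Then
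\begin{equation}\label{eq:limit}
K^{-1}(b,w)=\chi_{b_2>w_2}R(b,w)+\frac1{2\pi i}\int_{u_n}^{1/\bar u_n}\rho(u)\,du+\mathcal E_n,\qquad\mathcal E_n\to0,
\end{equation}
where the path crosses the unit circle once, between $A_0$ and $A_1$.
\end{proposition}

This implies \eqref{eq:goal}. Indeed, for $b=w+e_j$ we have $K(w,b)\rho\,du=d\log\frac{u-a_{j+1}}{u-a_{j+2}}$. The indicator is nonzero only for $j=2$, and then the term $R$ moves the crossing point to the gap between $A_2$ and $A_0$. In every case the path avoids the arc from $a_{j+1}$ to $a_{j+2}$. Mapping back to the half-plane, we see that the integral equals $1/\pi$ times the angle subtended by this arc, which is its harmonic measure.

It remains to prove Proposition \ref{prop:limit}. Below, $C$ and $\delta$ denote positive constants that do not depend on $n$, and $n$ is large.

\subsection{Deformation of the contours}
Let $\Omega=\{|t|\le1,\ -\frac\pi6\le\arg t\le\frac\pi2\}$. Let $\Gamma$ be the path formed by its two radii, running from $i$ through $0$ to $e^{-i\pi/6}$; see Figure \ref{fig}. On these radii $|B|=1$ and two of the $|q_j|$ coincide. This gives
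\begin{equation}\label{eq:mono}
h(\pm i\sqrt r)=\xi_0L(r),\quad h(\pm e^{-\frac{i\pi}6}\sqrt r)=\xi_1L(r),\quad L(r)=\frac12\sum_\pm\log\frac{r+r^{-1}+2\cos\theta}{r+r^{-1}+2\cos(\frac{2\pi}3\pm\theta)} .
\end{equation}
Since $\cos(\frac{2\pi}3\pm\theta)<\cos\theta$, we have $L(0)=0$ and $L'>0$ on $(0,1)$. By \eqref{eq:order}, $\xi_0^n\le0\le\xi_1^n$, so $h_n$ is nondecreasing along $\Gamma$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!15] (0,0)--(-30:2) arc (-30:90:2)--cycle;
\draw (0,0) circle (2);
\draw[dotted] (90:2)--(270:2) (-30:2)--(150:2);
\foreach \k in {0,...,5}{
 \draw[line width=2.2pt,gray] ({60*\k-14}:2) arc ({60*\k-14}:{60*\k+14}:2);
 \node at ({60*\k}:2.35) {$I_{\k}$};}
\draw[very thick] (0,2)--(0,0.55) to[out=0,in=175] (30:1) to[out=-5,in=175] (3:2);
\draw[very thick,dashed] (-30:2)--(-30:0.75) to[out=65,in=265] (30:1) to[out=85,in=245] (58:2);
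\fill (30:1) circle (2pt);
\node at (1.12,0.72) {$t_*$};
\node at (-0.22,1.25) {$\sigma$};
\node at (1.05,-0.9) {$\sigma'$};
\node at (0,2.25) {$i$};
\node at (-30:2.6) {$e^{-i\pi/6}$};
\end{tikzpicture}
\caption{A sketch of the wedge $\Omega$ (shaded) with an admissible pair. The arcs $I_0,I_2,I_4$ are valleys and $I_1,I_3,I_5$ are hills.}\label{fig}
\end{figure}

Call two piecewise smooth simple arcs $\sigma_n,\sigma_n'\subset\Omega$ \emph{admissible} if:
\begin{itemize}
\item $\sigma_n$ joins $i$ to $I_0$, and $\sigma_n'$ joins $e^{-i\pi/6}$ to $I_1$. Apart from their endpoints they lie in the open disk. They meet only at $t_n$, and they stay at distance at least $\delta$ from the singularities of $h_n$.
\item $h_n\le h_n(t_n)$ on $\sigma_n$, and $h_n\ge h_n(t_n)$ on $\sigma_n'$.
\end{itemize}
Given such arcs, add their mirror images in the unit circle and apply $t\mapsto t^2$. This produces two Jordan curves $\mathcal C,\mathcal C'$ on the Riemann sphere, which cross at $u_n$ and $1/\bar u_n$. Of the six points of $A_0\cup A_1\cup A_2$, one side of $\mathcal C$ contains exactly $A_1$ and $e^{i\theta}$, and one side of $\mathcal C'$ contains exactly $A_0$ and $a:=\omega e^{-i\theta}$. We call these sides the insides, and orient the curves positively around them.

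\begin{lemma}\label{lem:deform}
For admissible arcs, the term $\mathcal E_n$ in \eqref{eq:limit} equals $(2\pi i)^{-2}\oint_{\mathcal C'}\oint_{\mathcal C}\mathcal N\,du\,dv$, and
\begin{equation}\label{eq:estimate}
|\mathcal E_n|\le C\int_{\sigma_n}\int_{\sigma_n'}e^{\frac n2(h_n(t)-h_n(t'))}\frac{|dt'|\,|dt|}{|t-t'|} .
\end{equation}
The same bound holds for the contribution of any part of $\sigma_n$ together with its mirror image, with $\sigma_n$ replaced by that part.
\end{lemma}
\begin{proof}
Let $J(v)=\Res_{u\in A_1}\mathcal N(u,v)$, a rational function. Then $\frac1{2\pi i}\oint_{\mathcal C}\mathcal N\,du$ equals $J(v)$ for $v$ outside $\mathcal C$, and $J(v)+\rho(v)$ for $v$ inside. This integral is analytic at $v=a$, so $\Res_aJ=-\Res_a\rho$. Hence
\[
\frac1{(2\pi i)^2}\oint_{\mathcal C'}\oint_{\mathcal C}\mathcal N\,du\,dv=D(b,w)-\Res_a\rho+\frac1{2\pi i}\int_\gamma\rho\,dv ,
\]
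where $\gamma$ is the arc of $\mathcal C'$ inside $\mathcal C$. It runs from $1/\bar u_n$ to $u_n$ and passes between the two points of $A_1$. Moving it across $a$ absorbs the residue, and Proposition \ref{prop:formula} gives the first claim.

Let $u=t^2\in\mathcal C$ and $v=t'^2\in\mathcal C'$, with $\arg t,\arg t'\in[-\frac\pi6,\frac\pi2]$. In this range $|B|=\beta$ over $S_0$ and $|B|=1/\beta$ over $S_1$. So Proposition \ref{prop:bounds} gives
\[
|F_0(u)G_1(v)-G_0(u)F_1(v)|\le C(1+|t|)(1+|t'|)\frac{|t|+|t'|}{|tt'|}\,|q(u)q(v)|^{n/2}\,\frac{|B(t)|^{n/2}}{|B(t')|^{n/2}} .
\]
The $a_{j,l}$ alternate, and $b_j$ and $w_j$ equal $n(1+\xi_j^n)+\bigO(1)$. Away from the zeros of $q$ we therefore have, up to bounded factors,
\begin{equation}\label{eq:E}
|E_b(u)|\asymp\frac{1}{1+|u|}\prod_j|q_j(u)|^{\frac n2(1+\xi_j^n)},\qquad|E_{w+\one}(v)|\asymp(1+|v|)\prod_j|q_j(v)|^{\frac n2(1+\xi_j^n)} .
\end{equation}
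Finally $|t+t'|\ge\frac12(|t|+|t'|)$, because the wedge has opening $2\pi/3$. Altogether,
\[
|\mathcal N\,du\,dv|\le Ce^{\frac n2(h_n(t)-h_n(t'))}\frac{|dt|\,|dt'|}{(1+|t|)(1+|t'|)|t-t'|} .
\]
The right side is invariant under reflecting both variables in the unit circle. Reflecting only one of them replaces $|t-t'|$ by $|1-t\overline{t'}|$, which is at least $|t-t'|$ in the disk. This proves \eqref{eq:estimate}.
\end{proof}

\subsection{The case $(\xi,\eta)\ne(0,0)$}
Here $\xi_0<0<\xi_1$. The diameters through $i$ and $e^{-i\pi/6}$ cut the disk into four wedges: $\Omega$, $-\Omega$, and two narrow ones, each of which borders only one of the arcs $I_k$. By \eqref{eq:mono}, $t_*$ lies on neither diameter, and $h$ is strictly monotone along the path $\Gamma_*$ formed by the two radii of the wedge containing $t_*$.

Four gradient lines of $h$ leave the simple saddle $t_*$, alternately ascending and descending. Stop each line if it meets $\Gamma_*$. The gradient of $h$ is tangent to the unit circle, so a line which is never stopped tends to a singularity or to a critical point on one of the arcs $I_k$. An ascending line cannot end on a valley. Indeed, $h=-\infty$ at the ends of a valley, and the only ascending lines that tend to its critical point are the two halves of the valley itself. Likewise, a descending line cannot end on a hill.

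The two ascending lines cannot both end on $\Gamma_*$, nor both on the hill of the wedge. Otherwise, together with the piece of boundary between their endpoints, they would enclose a descending line. That line could not cross them, and could not end on this piece, which is either part of a hill or a part of $\Gamma_*$ on which $h>h(t_*)$. The same argument applies to the two descending lines.

The wedge therefore borders both a valley and a hill. One descending line ends on the valley, one ascending line ends on the hill, and the other two lines end on $\Gamma_*$. The endpoints alternate in the same way as the lines, so the valley is next to the end of $\Gamma_*$ where $h$ is largest. This is true for $\Omega$ and false for $-\Omega$. Hence $t_*\in\Omega$ and $\Gamma_*=\Gamma$.

Let $\sigma$ consist of the two descending lines and the part of $\Gamma$ joining them to $i$. Let $\sigma'$ consist of the two ascending lines and the part of $\Gamma$ joining them to $e^{-i\pi/6}$. If a line ends at a singularity, divert its last piece to a nearby interior point of the same arc $I_k$. Then $h<h(t_*)$ on $\sigma\setminus\{t_*\}$ and $h>h(t_*)$ on $\sigma'\setminus\{t_*\}$, and the two arcs cross at right angles.

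Let $\psi$ be a smooth function which equals $1$ near $t_*$ and is supported in the interior of $\Omega$. Let $\sigma_n,\sigma_n'$ be the images of $\sigma,\sigma'$ under $t\mapsto t+\psi(t)(t_n-t_*)$. Using Taylor's formula near $t_n$ and the convergence $h_n\to h$ elsewhere, we get for $t\in\sigma_n$ and $t'\in\sigma_n'$
\[
h_n(t)\le h_n(t_n)-\delta|t-t_n|^2,\qquad h_n(t')\ge h_n(t_n)+\delta|t'-t_n|^2,\qquad|t-t'|\ge\delta(|t-t_n|+|t'-t_n|).
\]
The arcs are thus admissible, and \eqref{eq:estimate} gives
\[
|\mathcal E_n|\le C\iint_{\mathbb R^2}\frac{e^{-\delta n(x^2+y^2)}}{|x|+|y|}\,dx\,dy=\bigO(n^{-1/2}).
\]

\subsection{The case $(\xi,\eta)=(0,0)$}
Now $\bxi^n\to0$ and $t_n\to0$, and we can use straight lines. Expanding $\Psi_n(t_n)=0$ with \eqref{eq:Psi} gives
\[
(3\kappa+o(1))\,t_n=\cos\theta\,\big[(\xi_2^n-\xi_0^n)+(\xi_1^n-\xi_2^n)e^{i\pi/3}\big].
\]
By \eqref{eq:order}, either $t_n=0$ or $-o(1)\le\arg t_n\le\frac\pi3+o(1)$. Near $0$ we have $\Phi_n'(t)=-12\kappa\,t(t-t_n)(1+\bigO(t)+o(1))$, and so
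\begin{equation}\label{eq:cubic}
\Phi_n(t)-\Phi_n(t_n)=-4\kappa(t-t_n)^2\Big(t+\frac{t_n}2+(\bigO(t)+o(1))(|t|+|t_n|)\Big).
\end{equation}

Let $\ell_n$ and $\ell_n'$ be the intersections of $\Omega$ with the lines $t_n+\mathbb R$ and $t_n+e^{i\pi/3}\mathbb R$. On $\ell_n$ we have $\re t\ge0$ and $|\im t|\le|t_n|$, while $\re t_n\ge|t_n|/3$. Hence $\re(t+t_n/2)\ge\delta(|t|+|t_n|)$ there. The same inequalities hold on $\ell_n'$ for $e^{-i\pi/3}t$ and $e^{-i\pi/3}t_n$, and this rotation changes the sign of the cubic in \eqref{eq:cubic}. Therefore
\[
h_n(t)\le h_n(t_n)-\delta|t-t_n|^3\ \text{ on }\ell_n,\qquad h_n(t)\ge h_n(t_n)+\delta|t-t_n|^3\ \text{ on }\ell_n' .
\]
We have shown this in a fixed neighborhood of $0$. Outside that neighborhood it holds because $h_n\to\log|B|$, which is negative on $(0,1]$ and positive on $e^{i\pi/3}(0,1]$.

Each of $\ell_n,\ell_n'$ has one endpoint on $\Gamma$, and these endpoints tend to $0$. Extend $\ell_n$ along $\Gamma$ to $i$, and $\ell_n'$ along $\Gamma$ to $e^{-i\pi/6}$. Since $h_n$ is nondecreasing along $\Gamma$, the resulting arcs $\sigma_n,\sigma_n'$ are admissible. Fix a small $\varepsilon>0$ and split $\sigma_n$ into three parts.

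\smallskip\noindent\emph{The part with $|t|\le\varepsilon$.} This part consists of at most three segments, and so does $\sigma_n'$. A segment of one and a segment of the other either have directions differing by at least $\pi/6$, or are collinear and do not overlap. Bounding the exponential in \eqref{eq:estimate} by $1$, we find a contribution of at most $C\varepsilon\log(1/\varepsilon)$, with $C$ independent of $\varepsilon$.

\smallskip\noindent\emph{The part of $\ell_n$ with $|t|>\varepsilon$.} By \eqref{eq:estimate}, its contribution is exponentially small.

\smallskip\noindent\emph{The part $i[\varepsilon,1]$.} Together with its mirror image, this is the segment $\Lambda=i[\varepsilon,1/\varepsilon]$. Here we integrate by parts, and constants may depend on $\varepsilon$. Substitute $F_0=-F_1-F_2$ and $G_0=-G_1-G_2$ in $\mathcal N$. Let $H$ be one of $F_1,G_1,F_2,G_2$, and take the sign $-$ below for index $1$ and $+$ for index $2$. In a fixed thin neighborhood of $\Lambda$, Proposition \ref{prop:bounds} gives $|H(t^2)|\le C|q(t^2)|^{n/2}|B(\pm t)|^{n/2}$. Together with \eqref{eq:E}, this shows that for $v\in\mathcal C'$
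\[
\frac{2t\,H(t^2)E_b(t^2)}{(t^2-v)\,q(t^2)^n}=f(t)\,e^{\frac n2\Phi_n(\pm t)},
\]
where $f$ is analytic and $\bigO(1/(1+|v|))$ in that neighborhood. By Cauchy's estimate, $f'$ satisfies the same bound on $\Lambda$.

On $\Lambda$ we have $\re\Phi_n(\pm t)=h_n(t)\le h_n(t_n)$. Also $\Phi_n'(\pm t)$ stays away from zero there, since its limit is $12\kappa t^2(t^6-1)/q(t^2)$ and $t^6<0$. One integration by parts therefore bounds the integral over $\Lambda$ by $Cn^{-1}e^{\frac n2h_n(t_n)}/(1+|v|)$. For $v=t'^2\in\mathcal C'$, Proposition \ref{prop:bounds} and \eqref{eq:E} give
\[
\frac{|F_1(v)|+|G_1(v)|}{|E_{w+\one}(v)|}\,|dv|\le Ce^{-\frac n2h_n(t')}|dt'|\le Ce^{-\frac n2h_n(t_n)}|dt'| .
\]
Since $\int|dt'|/(1+|t'|^2)$ is bounded, the contribution of $\Lambda$ is $\bigO(1/n)$.

\smallskip
Thus $\limsup|\mathcal E_n|\le C\varepsilon\log(1/\varepsilon)$ for every small $\varepsilon$, and $\mathcal E_n\to0$. This completes the proof of Proposition \ref{prop:limit}, and with it the proof of Theorem \ref{thm:main}.\qed

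\begin{remark}
Proposition \ref{prop:limit} does not require $b$ and $w$ to be adjacent. The probability of finitely many lozenges $\{w_k,b_k\}$ is $\prod_kK(w_k,b_k)\cdot\det(K^{-1}(b_k,w_l))_{k,l}$ by \cite{Ken97}, so the proposition also gives the asymptotics of all local correlations in the liquid region.
\end{remark}

\end{document}
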